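\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Damped wave system with mixed nonlinearities]{A short proof of the critical curve for a weakly coupled system of damped wave equations with mixed nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two damped wave equations coupled through the nonlinearities $|v|^p$ and $|u_t|^q$. Duong, Dao and Ikeda showed that the critical curve of this system in dimensions $n=1,2$ is $pq=1+2/n$. We give a short, self-contained proof of their result. After a parabolic dilation, global existence reduces, in both dimensions at once, to two scalar integral inequalities and an $L^2$ contraction that uses no decay. The blow-up argument is also shortened, and it now covers the critical curve itself.
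\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{Main}
\begin{cases}
u_{tt}-\Delta u+u_t=|v|^p, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+v_t=|u_t|^q, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\varepsilon(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{equation}
for real-valued $u$ and $v$, where $p,q>1$ and $\varepsilon>0$.

We first recall the background. Linear damped waves decay like solutions of the heat equation. This goes back to Matsumura \cite{Matsumura} and was made precise in $L^r$ spaces in \cite{MarcatiNishihara,Nishihara,Narazaki,IIOW}. Accordingly, the single equation with right-hand side $|u|^p$ has the Fujita exponent $1+2/n$ as its critical exponent \cite{TodorovaYordanov,Zhang}. For the system with right-hand sides $|v|^p$ and $|u|^q$, the threshold is the curve
\[
\frac{\max\{p,q\}+1}{pq-1}=\frac n2,
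\]
see \cite{SunWang,Takeda,NishiharaWakasugi}.

Problem \eqref{Main} was introduced by Duong, Dao and Ikeda \cite{DDI}. They proved small data global existence for $pq>1+2/n$ and $n=1,2$, and nonexistence for $pq<1+2/n$ and $n\ge1$. Their existence proof treats the two dimensions separately. In each dimension it bounds the iterates in one pair of time-weighted spaces and proves convergence in a second pair. It relies on the $L^r$ estimates of \cite{IIOW,DabbiccoEbert}, fractional Gagliardo--Nirenberg inequalities and a fractional chain rule. Similar weighted schemes were later used for the single equation with $|u_t|^p$ in \cite{DuongDao}, and for systems with product-type nonlinearities in \cite{TangDaoCung}.

Our aim is to obtain all the results of \cite{DDI} by a simpler argument, which rests on three observations.
\begin{itemize}[leftmargin=*]
\item If the unknowns are measured after a parabolic dilation, the nonlinear estimates no longer depend on time and no interpolation exponent has to be computed. One linear estimate then handles the data and the Duhamel terms of both equations.
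\item The iterates are bounded functions, so the nonlinearities are Lipschitz in $L^2$. Convergence and uniqueness therefore need no decay estimate for differences.
\item In the blow-up range, a global solution would have $u_t\in L^q((0,\infty)\times\R^n)$. One weak limit then gives a contradiction, both below and on the critical curve.
\end{itemize}
We prove the linear decay estimates that we need. Apart from textbook analysis, the only result we quote is the classical $L^r$ bound of Miyachi and Peral for the free wave equation.

Several ingredients are borrowed. Parabolic scaling variables are a standard device; see \cite{BKL} for parabolic equations and \cite{GallayRaugel,Wakasugi} for damped waves. The decay rates, with a loss placed on $u_t$ only, are those found in \cite{DDI}. High frequencies are treated as in \cite{IIOW}. Contraction in a weaker metric is Kato's device \cite{Kato}, also used in \cite{IIOW,DDI,DuongDao}, and we combine it with Bielecki's exponential weight. The blow-up proof is a test function argument \cite{MitidieriPohozaev,Zhang}, in which we use a time primitive of the test function as in \cite{DDI} (see also \cite{DabbiccoEbert}).

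\medskip
\noindent\textbf{Notations}
\begin{itemize}[leftmargin=*]
\item The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\sim$ a two-sided one. We put $\br t:=1+t$ for $t\ge0$ and $[a]^+:=\max\{a,0\}$. The conjugate exponent of $h$ is $h'$, and $\mathscr S$ is the Schwartz space.
\item $H^a_r$ is the Bessel potential space and $H^a=H^a_2$. Recall that $\|f\|_{H^a_r}\sim\|f\|_{L^r}+\||\nabla|^af\|_{L^r}$ for $a\ge0$ and $1<r<\infty$. We write $\|f\|_{\dot H^a}:=\||\nabla|^af\|_{L^2}$.
\item We put $\alpha:=\min\{2,q\}$, $\beta:=\min\{2,p\}$ and $\sigma(r):=(n-1)(\frac1r-\frac12)$ for $1<r\le2$.
\item For $n\le2$, a fixed $s>n/2$, $1<r\le2$ and $j\in\{0,1,2\}$, we define
\[
E_r:=L^r\cap H^s,\qquad F^j_r:=L^1\cap H^{[s+j-1]^+}\cap H_r^{[\sigma(r)+j-1]^+}.
\]
On $E_r$ we use the equivalent norm $\|f\|_{L^r}+\|f\|_{\dot H^s}$. By the Sobolev embedding, $E_r\subset L^m$ for $r\le m\le\infty$. In particular, $E_\alpha=H^s\cap L^q$ and $E_\beta=H^s\cap L^p$. We also have $F^2_r\subset F^1_r\subset E_r$ and $F^1_r\subset F^0_r=L^1\cap H^{[s-1]^+}$.
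\item The data space is $\mathcal D:=F^2_\alpha\times F^1_\alpha\times F^1_\beta\times F^0_\beta$.
\end{itemize}

\medskip
\noindent\textbf{Main results.}

\begin{theorem}[\textbf{Global existence in 1D and 2D}]\label{ThmGlobal}
Let $n\in\{1,2\}$ and $p,q>1$, and assume that
\[
pq>1+\frac2n,\qquad \frac n2<s<\min\{n,p\}.
\]
There is $A_0=A_0(n,p,q,s)>0$ with the following property. If $(u_0,u_1,v_0,v_1)\in\mathcal D$ and $A:=\varepsilon\|(u_0,u_1,v_0,v_1)\|_{\mathcal D}\le A_0$, then \eqref{Main} has a unique global solution
\[
(u,v)\in\cC^1([0,\infty),H^s\cap L^q)\times\cC([0,\infty),H^s\cap L^p).
\]
For every $\varepsilon_1>0$, with $\gamma:=1-\frac n2(p-1)+\varepsilon_1$, this solution satisfies
\begin{align*}
\|u_t(t)\|_{L^m}&\lesssim A\br t^{-\frac n2(1-\frac1m)-1+[\gamma]^+}\quad(\alpha\le m\le\infty),
&\|u_t(t)\|_{\dot H^s}&\lesssim A\br t^{-\frac n4-\frac s2-1+[\gamma]^+},\\
\|v(t)\|_{L^m}&\lesssim A\br t^{-\frac n2(1-\frac1m)}\quad(\beta\le m\le\infty),
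&\|v(t)\|_{\dot H^s}&\lesssim A\br t^{-\frac n4-\frac s2}.
\end{align*}
\end{theorem}

\begin{remark}
Theorem \ref{ThmGlobal} contains Theorems 1.1 and 1.2 of \cite{DDI}. There the data belong to $(L^1)^4$ and to
\begin{align*}
&\big(H^{s+1}\cap H_q^{1+|\frac1q-\frac12|}\big)\times(H^s\cap L^q)\times(H^s\cap L^p)\times(L^2\cap L^p)&&\text{if }n=1,\\
&\big(H^{s+1}\cap H_\alpha^{\frac2\alpha}\big)\times\big(H^s\cap H_\alpha^{\frac1\alpha-\frac12}\big)\times\big(H^s\cap H_p^{|\frac1p-\frac12|}\big)\times(H^{s-1}\cap L^p)&&\text{if }n=2.
\end{align*}
These classes embed continuously into $\mathcal D$. Indeed, the third condition in $F^j_r$ is redundant when $r=2$, we have $\sigma=0$ when $n=1$, and $2/\alpha\ge1+\sigma(\alpha)$ when $n=2$. The Lebesgue estimates of \cite{DDI} are the cases $m\in\{\alpha,2,q\}$ for $u_t$ and $m\in\{2,p\}$ for $v$. The further restriction $s<\frac32-\max\{\frac1p,\frac1q\}$, imposed there for $n=1$, is not needed.
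\end{remark}

\begin{theorem}[\textbf{Blow-up}]\label{ThmBlow}
Let $n\ge1$, $p,q>1$ and $\varepsilon>0$, and let $(u_0,u_1,v_0,v_1)\in(L^1)^4$. If
\[
pq\le1+\frac2n\qquad\text{and}\qquad\int_{\R^n}(v_0+v_1)\,dx>0,
\]
then \eqref{Main} has no global weak solution in $\cC^1([0,\infty),L^2)\times\cC([0,\infty),L^2)$.
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{DDI} is the special case in which $pq<1+2/n$ and $\int u_1\,dx>0$.
\end{remark}

\noindent\textbf{Organization of the paper.} Theorem \ref{ThmGlobal} is proved in Section \ref{SecGlobal} and Theorem \ref{ThmBlow} in Section \ref{SecBlow}. Section \ref{SecFinal} comments on what remains open, and Appendix \ref{App} collects the auxiliary tools.

\section{Global existence of small data solutions}\label{SecGlobal}

Throughout this section the assumptions of Theorem \ref{ThmGlobal} are in force. Note that $s<\beta\le2$.

\subsection{Philosophy of the approach}

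Let $\lambda_\pm(\xi)=-\frac12\pm\sqrt{\frac14-|\xi|^2}$ be the roots of $z^2+z+|\xi|^2$. For $j=0,1,2$, let $\K_j(t)=\partial_t^j\K_0(t)$ be the Fourier multiplier with symbol
\begin{equation}\label{Symbol}
\widehat\K_j(t,\xi)=\frac{\lambda_+^je^{\lambda_+t}-\lambda_-^je^{\lambda_-t}}{\lambda_+-\lambda_-}
=\frac1{2\pi i}\oint\frac{z^je^{zt}}{z^2+z+|\xi|^2}\,dz,
\end{equation}
where the contour encloses both roots. As in \cite{DDI}, solutions of \eqref{Main} are understood through Duhamel's formula. In terms of $w=u_t$, this means that $u(t)=\varepsilon u_0+\int_0^tw(\tau)\,d\tau$, $w=\mathcal W[v]$ and $v=\mathcal V[w]$, where
\begin{align*}
\mathcal W[v](t)&:=\varepsilon\K_1(t)(u_0+u_1)+\varepsilon\K_2(t)u_0+\int_0^t\K_1(t-\tau)|v(\tau)|^p\,d\tau,\\
\mathcal V[w](t)&:=\varepsilon\K_0(t)(v_0+v_1)+\varepsilon\K_1(t)v_0+\int_0^t\K_0(t-\tau)|w(\tau)|^q\,d\tau.
\end{align*}
We look for a fixed point of $\mathcal N:=\mathcal V\circ\mathcal W$.

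A function at time $t$ will be measured after the dilation
\[
S_tf(x):=\br t^{n/2}f\big(\br t^{1/2}x\big).
\]
It preserves the $L^1$ norm, $S_0$ is the identity, and $S_t(f*g)=S_tf*S_tg$. Moreover, for $a\ge0$ and $h>1$,
\begin{align}
\||\nabla|^aS_tf\|_{L^m}&=\br t^{\frac n2(1-\frac1m)+\frac a2}\||\nabla|^af\|_{L^m},\label{Scale}\\
S_t(|f|^h)&=\br t^{-\frac n2(h-1)}|S_tf|^h.\label{ScalePower}
\end{align}
By \eqref{Scale} and $E_r\subset L^m$, all the estimates in Theorem \ref{ThmGlobal} follow from
\begin{equation}\label{Goal}
\|S_tw(t)\|_{E_\alpha}\lesssim A\br t^{-1+[\gamma]^+},\qquad\|S_tv(t)\|_{E_\beta}\lesssim A.
\end{equation}

\subsection{Linear estimates}

We begin with the usual splitting into a diffusive part and an exponentially decaying part.

\begin{lemma}\label{LemSplit}
For $j\in\{0,1,2\}$ we can write $\K_j(t)f=k_j(t)*f+\mathcal R_j(t)f$, where the family $\{\br t^jS_tk_j(t):t\ge0\}$ is bounded in $\mathscr S$, and $\mathcal R_j(t)$ is a Fourier multiplier such that, for some $c>0$,
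\begin{equation}\label{Rem}
\|\mathcal R_j(t)f\|_{L^r}\lesssim e^{-ct}\|f\|_{H_r^{\sigma(r)+j-1}}\qquad(1<r\le2).
\end{equation}
\end{lemma}

\begin{proof}
Take an even $\chi\in\cC_0^\infty(\{|\xi|<\frac12\})$ that equals $1$ near the origin, and put
\[
\widehat k_j(t,\xi):=\chi\,\frac{\lambda_+^je^{\lambda_+t}}{\lambda_+-\lambda_-}.
\]
For $|\xi|<\frac12$ we have $\lambda_+=-b(\xi)|\xi|^2$, where $b=-1/\lambda_-$ is smooth and $b\ge1$. With $\zeta=\br t^{-1/2}\xi$, the Fourier transform of $\br t^jS_tk_j(t)$ is therefore
\[
\chi_j(\zeta)\,|\xi|^{2j}e^{-b(\zeta)|\xi|^2},\qquad\text{where }\ \chi_j:=\frac{\chi\,(-b)^je^{-\lambda_+}}{\lambda_+-\lambda_-}\in\cC_0^\infty .
\]
Each $\xi$-derivative of this function is bounded by a polynomial times $e^{-|\xi|^2}$, uniformly in $t$. This proves the first claim.

The symbol of $\mathcal R_j(t)$ is
\[
(1-\chi)\widehat\K_j-\chi\,\frac{\lambda_-^je^{\lambda_-t}}{\lambda_+-\lambda_-}.
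\]
Split it smoothly into a piece supported in $|\xi|\le2$ and a piece supported in $|\xi|\ge1$. Every $\xi$-derivative of the first piece is $O(e^{-ct})$. Indeed, $\lambda_-\le-\frac12$ on the support of $\chi$, and for $|\xi|\le2$ in the support of $1-\chi$ we can use one fixed contour inside $\{\operatorname{Re}z<0\}$ in \eqref{Symbol}. So this piece satisfies \eqref{Rem} by Mikhlin's theorem.

For $|\xi|\ge1$ we have $\lambda_\pm=-\frac12\pm i\omega$ with $\omega=\sqrt{|\xi|^2-1/4}$. Hence the second piece has the form
\[
e^{-t/2}(1+|\xi|^2)^{\frac{j-1}2}\sum_\pm e^{\pm it|\xi|}\cdot\mu_\pm(\xi)e^{\pm it(\omega-|\xi|)},
\]
where $\mu_\pm$ are symbols of order $0$ supported in $|\xi|\ge1$. There $\omega-|\xi|=-\frac14(\omega+|\xi|)^{-1}$ is a symbol of order $-1$. Thus $\mu_\pm e^{\pm it(\omega-|\xi|)}$ satisfies Mikhlin's condition with constant $O(\br t^2)$, and \eqref{Rem} follows from Proposition \ref{PropMP}.
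\end{proof}

In the dilated norms, Lemma \ref{LemSplit} takes the following form.

\begin{proposition}\label{PropLin}
For $j\in\{0,1,2\}$, $1<r\le2$ and $0\le\tau\le t$,
\[
\|S_t\K_j(t-\tau)f\|_{E_r}\lesssim\frac{\br t^{[1-j]^+}}{\br{t-\tau}}\,\|S_\tau f\|_{F^j_r}.
\]
\end{proposition}

\begin{proof}
Write $k=k_j(t-\tau)$ and $\mathcal R=\mathcal R_j(t-\tau)$.

\textbf{The diffusive part.} If $\tau\le t/2$, then $\br t\sim\br{t-\tau}$. Young's inequality, \eqref{Scale} and Lemma \ref{LemSplit} give
\[
\|S_t(k*f)\|_{E_r}\le\|S_tk\|_{E_r}\|f\|_{L^1}\lesssim\br{t-\tau}^{-j}\|S_\tau f\|_{L^1}.
\]
If $\tau\ge t/2$, then $\br t\sim\br\tau$. For $j\ge1$ we get
\[
\|S_t(k*f)\|_{E_r}\le\|k\|_{L^1}\|S_tf\|_{E_r}\lesssim\br{t-\tau}^{-j}\|S_\tau f\|_{E_r}.
\]
For $j=0$ we put the $s\le2$ derivatives on the kernel:
\[
\|S_t(k*f)\|_{E_r}\lesssim\big(\|k\|_{L^1}+\br t\|\Delta k\|_{L^1}\big)\|S_tf\|_{L^r\cap L^2}\lesssim\frac{\br t}{\br{t-\tau}}\|S_\tau f\|_{L^r\cap L^2}.
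\]

\textbf{The remainder.} Since $\br t\le\br\tau\br{t-\tau}$, replacing $S_t$ by $S_\tau$ costs only a power of $\br{t-\tau}$, which $e^{-c(t-\tau)}$ absorbs. So it suffices to show that
\[
\|S_\tau\mathcal Rf\|_{E_r}\lesssim e^{-c(t-\tau)}\br\tau^{[1-j]^+}\|S_\tau f\|_{F^j_r}.
\]
With $d=[\sigma(r)+j-1]^+$, the relations \eqref{Scale} and \eqref{Rem} yield
\begin{align*}
e^{c(t-\tau)}\|S_\tau\mathcal Rf\|_{L^r}&\lesssim\br\tau^{\frac n2(1-\frac1r)}\|f\|_{H^d_r}\lesssim\|S_\tau f\|_{H^d_r},\\
e^{c(t-\tau)}\|S_\tau\mathcal Rf\|_{\dot H^s}&\lesssim\br\tau^{\frac n4+\frac s2}\||\nabla|^sf\|_{H^{j-1}}\lesssim
\begin{cases}
\|S_\tau f\|_{H^{s+j-1}}&\text{if }j\ge1,\\
\br\tau^{s/2}\|S_\tau f\|_{H^{[s-1]^+}}&\text{if }j=0.
\end{cases}
\end{align*}
As $s/2\le1$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{ThmGlobal}}

Because of \eqref{ScalePower}, we only need nonlinear estimates that do not involve time.

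\begin{lemma}\label{LemNon}
We have $\||f|^p\|_{F^1_\alpha}\lesssim\|f\|_{E_\beta}^p$ and $\||g|^q\|_{F^0_\beta}\lesssim\|g\|_{E_\alpha}^q$.
\end{lemma}

\begin{proof}
Since $E_\beta\subset L^p\cap L^\infty$ and $E_\alpha\subset L^q\cap L^\infty$, both powers are controlled in $L^1\cap L^\infty$. Proposition \ref{PropPower} controls $|f|^p$ in $H^s$. For $n=1$ nothing more is required.

For $n=2$ we have $1<s<2$. It is enough to bound $|g|^q$ in $H^1\subset H^{s-1}$ and $|f|^p$ in $H^1_\alpha\subset H_\alpha^{\sigma(\alpha)}$. The ordinary chain rule and H\"older's inequality give
\[
\|\nabla|g|^q\|_{L^2}\lesssim\|g\|_{L^\infty}^{q-1}\|\nabla g\|_{L^2},\qquad
\|\nabla|f|^p\|_{L^\alpha}\lesssim\|f\|_{L^m}^{p-1}\|\nabla f\|_{L^2},
\]
where $\frac{p-1}m=\frac1\alpha-\frac12$. Here $2\le m\le\infty$ because $p\alpha>2$, so $E_\beta\subset L^m$.
\end{proof}

For $M\ge0$, let
\[
B_M:=\big\{v\in\cC([0,\infty),L^2):\ \|S_tv(t)\|_{E_\beta}\le M\text{ for all }t\ge0\big\}.
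\]

\begin{proposition}\label{PropBound}
Let $v\in B_M$ and $w=\mathcal W[v]$. Then $w\in\cC([0,\infty),E_\alpha)$, $\mathcal N[v]\in\cC([0,\infty),E_\beta)$, and
\begin{align}
\|S_tw(t)\|_{E_\alpha}&\lesssim(A+M^p)\br t^{-\theta}\qquad\text{whenever }\theta\le1\text{ and }\theta<\tfrac n2(p-1),\label{BoundW}\\
\|S_t\mathcal N[v](t)\|_{E_\beta}&\le C_1A+C_1(A+M^p)^q,\label{BoundV}
\end{align}
where $C_1=C_1(n,p,q,s)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{PropLin}, with $\tau=0$ for the data terms. Together with \eqref{ScalePower} and Lemma \ref{LemNon}, it gives
\begin{align}
\|S_tw(t)\|_{E_\alpha}&\lesssim\frac A{\br t}+\int_0^t\frac{\br\tau^{-\frac n2(p-1)}}{\br{t-\tau}}\|S_\tau v(\tau)\|_{E_\beta}^p\,d\tau,\label{IneqW}\\
\|S_t\mathcal N[v](t)\|_{E_\beta}&\lesssim A+\br t\int_0^t\frac{\br\tau^{-\frac n2(q-1)}}{\br{t-\tau}}\|S_\tau w(\tau)\|_{E_\alpha}^q\,d\tau.\label{IneqV}
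\end{align}
If $\theta\le1$ and $\theta<\kappa$, then splitting the integral at $t/2$ shows that
\begin{equation}\label{Conv}
\int_0^t\frac{\br\tau^{-\kappa}}{\br{t-\tau}}\,d\tau\lesssim\br t^{-\theta}\int_0^\infty\br\tau^{\theta-1-\kappa}\,d\tau+\br t^{-\kappa}\log\br t\lesssim\br t^{-\theta}.
\end{equation}
Thus \eqref{IneqW} implies \eqref{BoundW}. Next, we have
\[
\frac n2(q-1)+q>1\qquad\text{and}\qquad\frac n2(q-1)+q\cdot\frac n2(p-1)=\frac n2(pq-1)>1.
\]
So we can use \eqref{BoundW} with a value $\theta$ for which $\kappa:=\frac n2(q-1)+q\theta>1$. By \eqref{Conv}, the integral in \eqref{IneqV} is then $O\big((A+M^p)^q\br t^{-1}\big)$. This proves \eqref{BoundV}.

It remains to check the continuity. The map $t\mapsto\K_j(t)f\in E_r$ is continuous if $\widehat f\in\cC_0^\infty$. By density and Proposition \ref{PropLin} with $\tau=0$, it is continuous for every $f\in F^j_r$. The Duhamel integrand in $\mathcal W[v]$ is continuous in $\tau$ with values in $L^2$, and it is bounded in the separable reflexive space $E_\alpha$. It is therefore weakly continuous and Bochner integrable in $E_\alpha$, and dominated convergence gives $w\in\cC([0,\infty),E_\alpha)$. The same argument applies to $\mathcal V[w]$ in $E_\beta$.
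\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ThmGlobal}}]
Put $M=2C_1A$, and take $A_0$ so small that $M^p\le A$ and $(2A)^q\le A$ for $A\le A_0$. By Proposition \ref{PropBound}, $\mathcal N$ maps $B_M$ into itself. By \eqref{Scale} and \eqref{BoundW} with $\theta=0$, every $v\in B_M$ satisfies
\[
\|v(t)\|_{L^\infty}+\|\mathcal W[v](t)\|_{L^\infty}\lesssim A.
\]
By Fatou's lemma, $B_M$ is complete for the metric
\[
d(v,\bar v):=\sup_{t\ge0}e^{-t}\|v(t)-\bar v(t)\|_{L^2}.
\]
Lemma \ref{LemSplit} shows that $\K_0(t)$ and $\K_1(t)$ are uniformly bounded on $L^2$. Hence
\begin{equation}\label{Lip}
\begin{aligned}
\|\mathcal W[v](t)-\mathcal W[\bar v](t)\|_{L^2}&\lesssim\int_0^t\big(\|v\|_{L^\infty}+\|\bar v\|_{L^\infty}\big)^{p-1}\|v-\bar v\|_{L^2}\,d\tau,\\
\|\mathcal V[w](t)-\mathcal V[\bar w](t)\|_{L^2}&\lesssim\int_0^t\big(\|w\|_{L^\infty}+\|\bar w\|_{L^\infty}\big)^{q-1}\|w-\bar w\|_{L^2}\,d\tau.
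\end{aligned}
\end{equation}
Since $e^{-t}\int_0^te^\tau\,d\tau\le1$, we obtain $d(\mathcal N[v],\mathcal N[\bar v])\lesssim A^{p+q-2}d(v,\bar v)$ on $B_M$. After decreasing $A_0$, the map $\mathcal N$ is a contraction and has a fixed point $v\in B_M$.

Put $w=\mathcal W[v]$ and $u(t)=\varepsilon u_0+\int_0^tw(\tau)\,d\tau$. By Proposition \ref{PropBound} and $u_0\in E_\alpha$, the pair $(u,v)$ is a solution in the stated class. The bounds \eqref{Goal} follow from $v\in B_M$ and from \eqref{BoundW} with
\[
\theta=1-[\gamma]^+=\min\big\{1,\tfrac n2(p-1)-\varepsilon_1\big\}.
\]

Finally, for any two solutions in the stated class, $u_t$ and $v$ are bounded in $L^\infty$ on each finite time interval. Adding the inequalities \eqref{Lip} and applying Gronwall's lemma shows that the two solutions coincide.
\end{proof}

\section{Blow-up results}\label{SecBlow}

\subsection{Preliminaries}

Double integrals are taken over $(0,\infty)\times\R^n$. We use the weak solutions of \cite{DDI}, with the integrations by parts written out.

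\begin{definition}
Let $(u,v)\in\cC^1([0,\infty),L^2)\times\cC([0,\infty),L^2)$ satisfy $u(0)=\varepsilon u_0$ and $|v|^p,|u_t|^q\in L^1_{\rm loc}([0,\infty)\times\R^n)$. We call $(u,v)$ a global weak solution of \eqref{Main} if
\begin{align}
\iint|v|^p\phi+\varepsilon\int_{\R^n}u_1\phi(0)\,dx&=\iint\big(u_t(\phi-\phi_t)-u\Delta\phi\big),\label{Weak1}\\
\iint|u_t|^q\phi+\varepsilon\int_{\R^n}\big((v_0+v_1)\phi(0)-v_0\phi_t(0)\big)\,dx&=\iint v(\phi_{tt}-\Delta\phi-\phi_t)\label{Weak2}
\end{align}
for every $\phi$ that is a product of a function in $\cC_0^\infty([0,\infty))$ and a function in $\cC_0^\infty(\R^n)$.
\end{definition}

Take $\eta\in\cC_0^\infty([0,1))$ and $\varphi\in\cC_0^\infty(\R^n)$ with values in $[0,1]$, both equal to $1$ near the origin, with $\eta$ nonincreasing. Fix an integer $\ell\ge2\max\{p',q'\}$. For $R\ge1$, put
\[
\phi_R(t,x):=\big(\eta(t/R^2)\varphi(x/R)\big)^\ell,\qquad\Psi_R(t,x):=\int_t^\infty\phi_R(\tau,x)\,d\tau.
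\]
The support of $\phi_R$ has measure $O(R^{n+2})$. For $h\in\{p,q\}$,
\begin{equation}\label{Test}
|\partial_t\phi_R|+|\partial_t^2\phi_R|+|\Delta\phi_R|\lesssim R^{-2}\phi_R^{1/h},\qquad|\Delta\Psi_R|\lesssim\phi_R^{1/h}.
\end{equation}
The first bound holds because $1-2/\ell\ge1/h$. The second follows by integrating the first in time, since $\phi_R$ is nonincreasing in $t$ and vanishes for $t\ge R^2$.

\subsection{Proof of Theorem \ref{ThmBlow}}

Suppose that $(u,v)$ is a global weak solution, and set
\[
I_R:=\iint|v|^p\phi_R,\qquad J_R:=\iint|u_t|^q\phi_R.
\]
In \eqref{Weak1} we write $\phi_R=-\partial_t\Psi_R$ in the term $u\Delta\phi_R$ and integrate by parts in $t$. By \eqref{Test} and $u_0,u_1\in L^1$,
\[
I_R=\iint u_t(\phi_R-\partial_t\phi_R-\Delta\Psi_R)-\varepsilon\int_{\R^n}\big(u_1\phi_R(0)+u_0\Delta\Psi_R(0)\big)\,dx\lesssim1+\iint|u_t|\phi_R^{1/q}.
\]
In \eqref{Weak2}, the data term tends to $2c_0:=\varepsilon\int(v_0+v_1)\,dx>0$ as $R\to\infty$. For large $R$, \eqref{Test} and H\"older's inequality therefore give
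\[
(J_R+c_0)^p\lesssim\Big(R^{-2}\iint|v|\phi_R^{1/p}\Big)^p\lesssim R^{np-n-2}I_R.
\]
The assumption $pq\le1+2/n$ is equivalent to $np-n-2\le-(n+2)/q'$. Hence, with $g_R:=R^{-(n+2)/q'}\phi_R^{1/q}$,
\begin{equation}\label{Key}
(J_R+c_0)^p\lesssim R^{-(n+2)/q'}+\iint|u_t|\,g_R.
\end{equation}
By H\"older's inequality, the right-hand side is $O(1+J_R^{1/q})$. So $J_R$ stays bounded, and Fatou's lemma gives $u_t\in L^q((0,\infty)\times\R^n)$.

The functions $g_R$ are bounded in $L^{q'}((0,\infty)\times\R^n)$ and tend to $0$ uniformly, so they tend to $0$ weakly in this space. The right-hand side of \eqref{Key} thus tends to $0$, while the left-hand side is at least $c_0^p>0$. This contradiction proves the theorem.\qed

\section{Final remarks}\label{SecFinal}

\begin{remark}
For $n=1,2$, Theorems \ref{ThmGlobal} and \ref{ThmBlow} together cover every pair $p,q>1$, and the curve $pq=1+2/n$ belongs to the blow-up range. The weak limit at the end of Section \ref{SecBlow} gives no rate, so it does not provide a lifespan estimate on this curve.
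\end{remark}

\begin{remark}
It is conjectured in \cite{DDI} that the same curve is critical for $n\ge3$. The existence half of that conjecture is not addressed here. Our proof needs $s>n/2$ to bound $u_t$ in $L^\infty$, and $s<p$ to bound $|v|^p$ in $H^s$. These conditions are compatible for all $p>1$ only when $n\le2$.
\end{remark}

\appendix
\section{Some tools from Harmonic Analysis}\label{App}

We use Mikhlin's theorem in the following form. If $n\le2$ and $|\partial^\nu\mu(\xi)|\le L|\xi|^{-|\nu|}$ for $\xi\ne0$ and $|\nu|\le2$, then the multiplier $\mu$ has norm $O(L)$ on $L^r$ for each $1<r<\infty$.

\begin{proposition}[Miyachi \cite{Miyachi}, Peral \cite{Peral}]\label{PropMP}
For $1<r\le2$, the operators $e^{\pm i|\nabla|}$ map $H_r^{\sigma(r)}$ boundedly into $L^r$. By dilation it follows that
\[
\|e^{\pm it|\nabla|}f\|_{L^r}\lesssim\br t^{\sigma(r)}\|f\|_{H_r^{\sigma(r)}}\qquad(t\ge0).
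\]
\end{proposition}

For $r=2$ this is Plancherel's theorem, and for $n=1$ it follows from the boundedness of the Hilbert transform. So the theorem of Miyachi and Peral is needed only when $n=2$ and $\min\{p,q\}<2$.

The next estimate is classical (see \cite[Section 5.4.3]{RunstSickel}). We include the standard proof by differences.

\begin{proposition}[Fractional powers]\label{PropPower}
If $n/2<s<\beta=\min\{2,p\}$, then $\||f|^p\|_{H^s}\lesssim\|f\|_{H^s}^p$.
\end{proposition}

\begin{proof}
By density, Fatou's lemma and homogeneity, we may assume that $f\in\mathscr S$ and $\|f\|_{H^s}=1$. Then $\|f\|_{L^\infty}\lesssim1$, and the $L^2$ bound is clear. Let $\delta_yf:=f(\cdot+y)-f$. Since $0<s<2$, Plancherel's theorem gives
\[
\|g\|_{\dot H^s}^2\sim\int_{\R^n}\|\delta_y^2g\|_{L^2}^2\,\frac{dy}{|y|^{n+2s}}.
\]
The derivative of $|z|^p$ is H\"older continuous of order $\beta-1$ on bounded sets. Taylor's formula at the point $f(x+y)$ therefore yields
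\[
\big|\delta_y^2(|f|^p)(x)\big|\lesssim|\delta_y^2f(x)|+|\delta_yf(x)|^\beta+|\delta_yf(x+y)|^\beta.
\]
It remains to show that $N_1\lesssim1$, where
\[
N_k:=\Big(\int_{\R^n}\|\delta_y^kf\|_{L^{2\beta}}^{2\beta}\,\frac{dy}{|y|^{n+2s}}\Big)^{\frac1{2\beta}}\qquad(k=1,2).
\]
We have $N_1<\infty$, because $f\in\mathscr S$ and $0<s<\beta$. The identity $2\delta_y=\delta_{2y}-\delta_y^2$ gives $2N_1\le2^{s/\beta}N_1+N_2$, and so $N_1\lesssim N_2$. Finally, $N_2^{2\beta}\lesssim\|f\|_{L^\infty}^{2\beta-2}\|f\|_{\dot H^s}^2\lesssim1$.
\end{proof}

\end{document}
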